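\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand\set[1]{\{\,#1\,\}}
\newcommand\one{\mathbf{1}}
\renewcommand\labelenumi{\textnormal{(\alph{enumi})}}

\begin{document}

\title{Invariant Measures on Topological Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a nonzero Radon measure on a topological semigroup is preserved by
all right translations, then its support is a left group, as
Argabright conjectured in 1966. We also show that every idempotent
Radon measure on a topological semigroup is finite.
\end{abstract}
\maketitle

\section{Introduction}

Every locally compact group carries a right Haar measure, and Weil's
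converse to Haar's theorem \cite{weil} says that essentially no other
group carries a right invariant measure. For a semigroup $S$, a right
translation $s\mapsto sx$ need be neither injective nor surjective, so
invariance is best expressed with inverse images. A Radon measure
$\mu$ on $S$ is called \emph{$r^{*}$-invariant} if
\begin{equation}\label{eq:inv}
  \mu(Kx^{-1})=\mu(K),\qquad\text{where } Kx^{-1}=\set{s\in S:sx\in K},
\end{equation}
for every compact set $K$ and every $x\in S$. Groups are not the only
examples. If $G$ is a group and $E$ is a nonempty set, then $E\times
G$ is a semigroup under the product
\begin{equation*}
  (p,g)(p',g')=(p,gg').
\end{equation*}
Semigroups isomorphic to one of these are called \emph{left groups}.
When $G$ is locally compact and $E$ is a Hausdorff space, the product
of any Radon measure on $E$ with a right Haar measure on $G$ is
$r^{*}$-invariant.

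Following work of Michael \cite{mic} and Mostert \cite{mos},
Argabright \cite{arg} showed that the support $F$ of a nonzero
$r^{*}$-invariant measure on a locally compact semigroup is a left
group provided that the right translations are proper maps. He
conjectured that $F$ is always a left group. Mukherjea and Tserpes
proved the conjecture for finite measures \cite{mt71}, and then for
finite measures when the multiplication is only separately continuous
\cite{mt73}. For infinite measures, it is known to hold if $aF$ is
right cancellative for some $a\in F$ \cite{tm70}, and to be equivalent
to the assertion that $\mu(Kx)=\mu(K)$ for all compact $K\subset F$
and all $x\in F$ \cite{tse92}. (See also \cite{tse90} for related
results on metric semigroups.) As far as I can determine, the general
case has remained open. The difficulty is that, with neither
compactness nor finite total mass available, there is no evident
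reason for $S$ to contain even one idempotent.

In this note we prove Argabright's conjecture
(Theorem~\ref{thm-main}). No countability assumption is needed, and
local compactness can be dropped. Separate continuity of the
multiplication suffices as long as $S$ is completely regular. As a
consequence, we determine exactly which topological semigroups have an
$r^{*}$-invariant measure (Corollary~\ref{cor-exist}). We also treat
the companion equation $\mu*\mu=\mu$, and show that it has no infinite
Radon solutions (Theorem~\ref{thm-idem}).

Our proof of the conjecture has three ingredients. The first is the
representation of $S$ by isometries on $L^{2}(\mu)$, which we use much
as Weil does for groups. To see that it is continuous on compact sets
in the separately continuous case, we need a theorem of Glicksberg
\cite{gli}. The second is averaging against the translates of a
cut-off function. This is the usual way to produce invariant measures
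for proper actions of groups \cite[Chapter~7]{bou} and of groupoids
\cite[\S2]{wil}. Here we form the average before any group is
available, and it shows that our isometries are unitary. The third is
an application of Fubini's theorem, which shows that their inverses
also come from $S$.

\section{The Theorem}

\begin{thm}\label{thm-main}
  Let $S$ be either a topological semigroup or a completely regular
  semitopological semigroup. Suppose that $\mu$ is a nonzero
  $r^{*}$-invariant Radon measure on $S$ with support $F$.
  \begin{enumerate}
  \item The set $F$ is a right ideal of $S$ and a left group. For
    every $x\in S$, the map $s\mapsto sx$ is a homeomorphism of $F$
    onto itself.
  \item If $S$ is a topological semigroup, or if $S$ is locally
    compact, then $F$ is topologically isomorphic to a left group
    $E\times G$ in which $G$ is a locally compact group. The
    isomorphism carries $\mu$ to $\beta\otimes m$, where $\beta$ is a
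    Radon measure on $E$ with full support and $m$ is a right Haar
    measure on $G$.
  \end{enumerate}
\end{thm}

All our spaces are Hausdorff. A semigroup is \emph{topological} if its
multiplication is jointly continuous, and \emph{semitopological} if
its multiplication is separately continuous. As in \cite{bcr}, a
\emph{Radon measure} is a locally finite positive Borel measure such
that the measure of each Borel set is the supremum of the measures of
its compact subsets. The complement of the support of such a measure
is null. Every compact set $K$ has open neighborhoods $V$ with
$\mu(V\setminus K)$ as small as we please: start with a neighborhood
$W$ of finite measure, and remove a large compact subset of
$W\setminus K$.

We use the following facts from \cite[Chapter~2, \S1]{bcr}. Given
Radon measures $\mu$ and $\nu$, there is a unique Radon measure
$\mu\otimes\nu$ on the product space such that
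$(\mu\otimes\nu)(K\times L)=\mu(K)\nu(L)$ for compact $K$ and $L$.
Tonelli's theorem holds for nonnegative lower semicontinuous
functions. If $\mu$ and $\nu$ are $\sigma$-finite, then it holds for
all nonnegative Borel functions.

\begin{remark}
  On locally compact spaces, many authors use instead measures
  $\mu_{0}$ that are finite on compact sets, outer regular, and inner
  regular on open sets. Then $\mu(B)=\sup\set{\mu_{0}(K):K\subset
  B\text{ compact}}$ is a Radon measure in our sense, and it agrees
  with $\mu_{0}$ on open sets and on sets of finite $\mu_{0}$-measure.
  Hence $\mu$ has the same support as $\mu_{0}$, and satisfies
  \eqref{eq:inv} if $\mu_{0}$ does. So Theorem~\ref{thm-main} proves
  the conjecture under either convention.
\end{remark}

Until the end of the proof of Proposition~\ref{prop-group}, $S$ and
$\mu$ are as in Theorem~\ref{thm-main}. Call $B\subset S$
\emph{measurable} if $B\cap K$ is Borel for every compact $K$. The
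formula $\mu(B)=\sup_{K}\mu(B\cap K)$ extends $\mu$ to an inner
regular measure on this $\sigma$-algebra. If $B$ is measurable, then
so is $Bx^{-1}$, and
\begin{equation}\label{eq:inv2}
  \mu(Bx^{-1})=\mu(B).
\end{equation}
Indeed, if $K\subset B$ is compact, then
$\mu(K)=\mu(Kx^{-1})\le\mu(Bx^{-1})$. If $C\subset Bx^{-1}$ is
compact, then $\mu(C)\le\mu\bigl((Cx)x^{-1}\bigr)=\mu(Cx)\le\mu(B)$.
We will repeatedly use the consequence that $Bx^{-1}$ is nonempty
whenever $\mu(B)>0$.

Say that a nonempty compact set is \emph{full} if each of its nonempty
relatively open subsets has positive measure. Every set of positive
measure contains a full compact set: take the support of the
restriction of $\mu$ to a compact subset of positive measure.

In view of \eqref{eq:inv2}, the formula
\begin{equation*}
  (U_{x}\xi)(s)=\xi(sx)
\end{equation*}
defines an isometry $U_{x}$ of $L^{2}(\mu)$, and $U_{x}U_{y}=U_{xy}$.
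For $A\subset S$ we write $U(A)=\set{U_{x}:x\in A}$. Sets of
isometries are given the strong operator topology, in which their
multiplication is jointly continuous.

\begin{lemma}\label{lem-cts}
  The map $x\mapsto U_{x}$ is continuous on each compact subset of
  $S$. If $S$ is a topological semigroup, then it is continuous on
  $S$.
\end{lemma}
\begin{proof}
  It is enough to consider $x\mapsto U_{x}\one_{K}$ with $K$ compact,
  because the functions $\one_{K}$ span a dense subspace. Fix $z\in S$
  and $\epsilon>0$. Choose a compact set $C\subset Kz^{-1}$ with
  $\mu(C)>\mu(K)-\epsilon$, and an open set $V\supset K$ with
  $\mu(V\setminus K)<\epsilon$. Using \eqref{eq:inv2},
  \begin{align*}
    \|U_{x}\one_{K}-U_{z}\one_{K}\|^{2}
    &=2\mu(K)-2\mu(Kx^{-1}\cap Kz^{-1})\\
    &\le 2\bigl(\mu(C)-\mu(C\cap Vx^{-1})\bigr)+4\epsilon.
  \end{align*}
  If the multiplication is jointly continuous, then $Cx\subset V$ for
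  all $x$ near $z$, and the term in parentheses vanishes.

  Otherwise $S$ is completely regular, and there is a continuous
  $f:S\to[0,1]$ which is $1$ on $K$ and $0$ off $V$. Glicksberg's
  theorem \cite[Theorem~1.2]{gli} states that if a bounded separately
  continuous function on a product of two locally compact spaces is
  integrated in one variable against a finite Radon measure, then the
  result is continuous in the other variable. Hence
  $x\mapsto\int_{C}f(sx)\,d\mu(s)$ is continuous on any compact set
  $Z$ containing $z$. This function is at most $\mu(C\cap Vx^{-1})$,
  and it equals $\mu(C)$ at $z$. So the term in parentheses is less
  than $\epsilon$ for all $x\in Z$ near $z$.
\end{proof}

The next lemma is the heart of the matter. For a finite measure it
would follow by comparing the integrals of $h(s)$ and $h(st)$. In
general both are infinite, and we insert a cut-off function.

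\begin{lemma}\label{lem-monotone}
  Suppose that $h:S\to[0,1]$ is measurable and that $h(st)\le h(s)$
  for all $s,t\in S$. Then for each $t\in S$, we have $h(st)=h(s)$ for
  almost every $s$.
\end{lemma}
\begin{proof}
  If not, there are a $t\in S$ and a full compact set $C$ such that
  $h(st)<h(s)$ for all $s\in C$. Fix $c\in C$, and let $\varphi$ be
  the characteristic function of the compact set $Ctc$. Define
  \begin{equation*}
    q(x)=\int_{S}\varphi(sx)h(s)\,d\mu(s)
    =\langle h\,U_{x}\varphi,U_{x}\varphi\rangle .
  \end{equation*}
  Then $q$ is finite, and it is continuous on $C$ by
  Lemma~\ref{lem-cts}. Since $s\mapsto sy$ preserves $\mu$,
  \begin{equation}\label{eq:q}
    q(yx)-q(x)=\int_{S}\varphi(syx)\bigl(h(s)-h(sy)\bigr)\,d\mu(s)\ge0
    \quad\text{for all $x,y\in S$.}
  \end{equation}
  When $y=t$ and $x=c$, the integrand is strictly positive on $C$.
  Thus $q(c)<q(tc)$, and
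  \begin{equation*}
    N=\set{x\in C:q(x)<q(tc)}
  \end{equation*}
  is a nonempty relatively open subset of $C$. Therefore $\mu(N)>0$,
  and there is a $y\in S$ with $ytc\in N$. But then $q(ytc)<q(tc)$,
  contrary to \eqref{eq:q}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
  We will prove in Proposition~\ref{prop-group} below that
  $\Gamma=U(S)$ is a group of unitary operators. Granting this, choose
  for each $x\in S$ an element $x'\in S$ with $U_{x'}=U_{x}^{-1}$.

  (a) If $s\in F$ and $V$ is an open neighborhood of $sx$, then
  $Vx^{-1}$ is an open neighborhood of $s$. Hence
  $\mu(V)=\mu(Vx^{-1})>0$. Thus $F$ is a right ideal.

  Next we claim that
  \begin{equation}\label{eq:unit}
    U_{x}=1\quad\text{implies}\quad sx=s\text{ for all $s\in F$.}
  \end{equation}
  If $s\in F$ and $sx\ne s$, choose disjoint open sets $V\ni sx$ and
  $W\ni s$ with $\mu(V)<\infty$. Then $W\cap Vx^{-1}$ is a
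  neighborhood of $s$, so it has positive measure. On this set
  $U_{x}\one_{V}=1$ while $\one_{V}=0$. This proves \eqref{eq:unit}.

  It follows that $sxx'=s=sx'x$ for all $s\in F$ and $x\in S$. So
  right translation by $x$ is a homeomorphism of $F$. It also follows
  that if $U_{x}=U_{y}$, then
  \begin{equation}\label{eq:same}
    sx=s(yy')x=(sy)(y'x)=sy\quad\text{for all $s\in F$.}
  \end{equation}

  Let $E=\set{p\in F:U_{p}=1}$. Pick $a\in F$, and put $e=aa'$. Then
  $e\in E$, and $e^{2}=e$ by \eqref{eq:unit}. Let
  \begin{equation*}
    G=eS=\set{s\in F:es=s}.
  \end{equation*}
  Since $U_{ex}=U_{x}$, the homomorphism $U$ maps $G$ onto $\Gamma$.
  It is injective on $G$ by \eqref{eq:same} with $s=e$. Hence $G$ is a
  group with identity $e$. Using \eqref{eq:unit}, we see that
  $(p,g)\mapsto pg$ is a homomorphism from the left group $E\times G$
  to $F$, and that it has the inverse
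  \begin{equation}\label{eq:inverse}
    s\mapsto\bigl(s(es)^{-1},es\bigr).
  \end{equation}
  Therefore $F$ is a left group.

  (b) Suppose first that $S$ is locally compact. Then so are its
  closed subsets $F$ and $G$. By Ellis's theorems \cite{ell}, a
  locally compact group with separately continuous multiplication is a
  topological group, and a separately continuous action of such a
  group on a locally compact space is jointly continuous. We apply
  this to the right action of $G$ on $F$. Since
  $s_{1}s_{2}=s_{1}(es_{2})$ for $s_{1},s_{2}\in F$, we conclude that
  $F$ is a topological semigroup. So in either case we may replace $S$
  by $F$ and assume that the multiplication is jointly continuous.

  Now $U:G\to\Gamma$ is a continuous group isomorphism by
  Lemma~\ref{lem-cts}. Also $\Gamma$ is a topological group, being a
  subgroup of the unitary group. Let $B$ and $D$ be the compact sets
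  provided by Proposition~\ref{prop-group}, and let $L$ be the compact
  subset $eDB$ of $G$. The set
  \begin{equation*}
    O=\set{\gamma\in\Gamma:\langle\gamma\one_{B},\one_{B}\rangle\ne0}
  \end{equation*}
  is an open neighborhood of $1$. If $U_{x}\in O$, then there is an
  $s\in B$ with $sx\in B$. Hence
  \begin{equation*}
    U_{x}=U_{s}^{-1}U_{sx}\in U(D)U(B)=U(L).
  \end{equation*}
  Thus $U$ maps $L$ homeomorphically onto a neighborhood of $1$ in
  $\Gamma$. So the inverse of $U|_{G}$ is continuous at $1$, and by
  translation it is continuous everywhere. Therefore $G$ is a locally
  compact topological group. In particular \eqref{eq:inverse} is
  continuous, and we can identify $F$ with $E\times G$ as a
  topological semigroup.

  Let $m$ be a right Haar measure on $G$, and fix $\varphi\in
  C_{c}^{+}(G)$ with $\int\varphi\,dm=1$. For Borel sets $P\subset E$,
  put
  \begin{equation*}
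    \beta(P)=\int_{P\times G}\varphi(g)\,d\mu(p,g).
  \end{equation*}
  This measure is inner regular because $\mu$ is. It is locally finite
  because each compact set $\{p\}\times\operatorname{supp}\varphi$ has
  a neighborhood of finite measure. If $P$ is compact, then
  $A\mapsto\mu(P\times A)$ is a right invariant Radon measure on $G$,
  and so is a multiple of $m$. Integrating $\varphi$ shows that the
  multiple is $\beta(P)$. Thus $\mu$ and $\beta\otimes m$ agree on
  compact rectangles, and they are equal. Finally, $\beta$ has full
  support because $\mu$ has support $E\times G$.
\end{proof}

It remains to prove the proposition on which this argument rested. Its
proof uses only Lemmas \ref{lem-cts} and~\ref{lem-monotone}.

\begin{prop}\label{prop-group}
  The set $U(S)$ is a group of unitary operators. Moreover, there are
  compact sets $B$ and $D$ in $S$ such that $\mu(B)>0$ and
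  $U(B)^{-1}\subset U(D)$.
\end{prop}
\begin{proof}
  Fix a full compact set $C$ and a point $c\in C$.

  We first show that every $U_{t}$ is surjective. If not, there is a
  unit vector $\eta$ with $U_{t}^{*}\eta=0$. Put $\xi=U_{c}\eta$ and
  \begin{equation*}
    h(s)=\|U_{s}^{*}\xi\|
    =\sup_{\|\zeta\|\le1}|\langle\xi,U_{s}\zeta\rangle|.
  \end{equation*}
  By Lemma~\ref{lem-cts}, $h$ is lower semicontinuous on compact sets,
  and hence is measurable. We have $0\le h\le1$, and
  $h(sy)=\|U_{y}^{*}U_{s}^{*}\xi\|\le h(s)$ for all $s,y\in S$. The
  set
  \begin{equation*}
    W=\set{s\in C:\|\xi-U_{s}\eta\|<1/2}
  \end{equation*}
  is relatively open in $C$ and contains $c$, so $\mu(W)>0$. If $s\in
  W$, then $\|U_{s}^{*}\xi-\eta\|=\|U_{s}^{*}(\xi-U_{s}\eta)\|<1/2$.
  Consequently
  \begin{equation*}
    h(s)>1/2\quad\text{and}\quad
    h(st)=\|U_{t}^{*}(U_{s}^{*}\xi-\eta)\|<1/2 .
  \end{equation*}
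  This contradicts Lemma~\ref{lem-monotone}. Thus every $U_{t}$ is
  unitary.

  To find inverses, choose a compact set $A\subset Cc^{-1}$ with
  $\mu(A)>0$, and let
  \begin{equation*}
    R=\set{(z,x)\in C\times C:
      \text{$U_{x}=U_{d}U_{z}$ for some $d\in A$}}.
  \end{equation*}
  By Lemma~\ref{lem-cts}, $R$ is the projection of a closed subset of
  $A\times C\times C$, and so is compact. For $z\in C$, let
  $R_{z}=\set{x:(z,x)\in R}$. If $d\in A$ and $dz\in C$, then $dz\in
  R_{z}$. Therefore
  \begin{equation*}
    \mu(R_{z})=\mu(R_{z}z^{-1})\ge\mu(A\cap Cz^{-1})
    =\langle U_{z}\one_{C},\one_{A}\rangle .
  \end{equation*}
  The right-hand side is continuous in $z\in C$ and equals $\mu(A)$
  when $z=c$. Since $C$ is full, $(\mu\otimes\mu)(R)>0$. By Fubini's
  theorem on $C\times C$, there is an $x\in C$ for which the compact
  set
  \begin{equation*}
    B=\set{z\in C:(z,x)\in R}
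  \end{equation*}
  has positive measure.

  Now let $w\in S$ be arbitrary. Since $\mu(B)>0$, there is an $a\in
  S$ with $awx\in B$. Hence $U_{x}=U_{d}U_{a}U_{w}U_{x}$ for some
  $d\in A$. As $U_{x}$ is invertible, we get $U_{w}^{-1}=U_{da}$. This
  shows that $U(S)$ is a group.

  Finally, choose $x'$ with $U_{x'}=U_{x}^{-1}$, and let $D=x'A$. If
  $z\in B$, then $U_{x}=U_{d}U_{z}$ for some $d\in A$, and so
  $U_{z}^{-1}=U_{x'd}\in U(D)$.
\end{proof}

The theorem reduces the existence of an invariant measure to a
question about the right ideals of $S$. For locally compact
semigroups, the criterion is purely algebraic.

\begin{cor}\label{cor-exist}
  A topological semigroup has a nonzero $r^{*}$-invariant Radon
  measure if and only if one of its right ideals is a locally compact
  group. A locally compact semitopological semigroup has one if and
  only if one of its right ideals is a group.
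\end{cor}
\begin{proof}
  If there is such a measure, then the group $G=eS$ in the proof of
  Theorem~\ref{thm-main} will do. Conversely, suppose that a right
  ideal $G$ is a group with identity $e$. Then $G=\set{s\in S:es=s}$
  is closed. If $S$ is locally compact, then $G$ is a locally compact
  group by Ellis's theorem. In either case, a right Haar measure on
  $G$ is a Radon measure on $S$. It is $r^{*}$-invariant because
  $gx=g(ex)$ for $g\in G$ and $x\in S$, and $ex\in G$.
\end{proof}

\section{Idempotent Measures}

A Radon measure $\mu$ on a topological semigroup $S$ is
\emph{idempotent} if it is invariant on average, in the sense that
\begin{equation}\label{eq:idem}
  \mu(V)=\int_{S}\mu(Vx^{-1})\,d\mu(x)
  \quad\text{for all open sets $V$.}
\end{equation}
Idempotent probability measures are well understood
\cite{pym,mt71,mt73}. For example, if $S$ is locally compact, then
their supports are completely simple semigroups \cite{mt71}. Infinite
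solutions of \eqref{eq:idem} were considered by Mukherjea \cite{muk},
but I do not know of an earlier result that excludes them on an
arbitrary locally compact semigroup. The next theorem shows that the
theory for probability measures covers every case.

\begin{thm}\label{thm-idem}
  Every nonzero idempotent Radon measure on a topological semigroup is
  a probability measure.
\end{thm}
\begin{proof}
  By \eqref{eq:idem}, the image of $\mu\otimes\mu$ under
  multiplication agrees with $\mu$ on open sets. Writing a compact set
  $K$ as $V\setminus(V\setminus K)$ with $V$ open and of finite
  measure, we see that the two agree on compact sets. Both are inner
  regular, so they are equal. In particular $\mu(S)=\mu(S)^{2}$, and
  we need only show that $\mu$ is finite.

  We start by reducing to the $\sigma$-finite case. Let $T_{0}$ be any
  compact set of positive measure. If $T_{n}$ is $\sigma$-compact,
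  then its inverse image under multiplication is $\sigma$-finite. So,
  up to a null set, that inverse image is contained in $T_{n}'\times
  T_{n}'$ for some $\sigma$-compact set $T_{n}'$. Put
  $T_{n+1}=T_{n}\cup T_{n}'\cup T_{n}T_{n}$. Then $T=\bigcup_{n}T_{n}$
  is a $\sigma$-compact subsemigroup whose inverse image differs from
  $T\times T$ by a null set. Hence $\mu|_{T}$ is idempotent. If the
  theorem holds for $\mu|_{T}$, then $\mu(T_{0})\le1$. Since $T_{0}$
  was arbitrary, this gives $\mu(S)\le1$.

  So assume that $\mu$ is $\sigma$-finite, and write $dx$ for
  $d\mu(x)$. Multiplying two adjacent coordinates is a measure
  preserving map from $S^{n+1}$ to $S^{n}$, and we use this without
  further comment. Choose a strictly positive Borel function $f$ with
  integral $1$, and define $h:S\to(0,\infty]$ by
  \begin{equation*}
    h(y)=\iint f(ayb)\,da\,db .
  \end{equation*}
  Then $\int h(y)\,dy=1$, so $h$ is finite almost everywhere. For
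  every $y\in S$,
  \begin{equation}\label{eq:harm}
    \int h(xy)\,dx=h(y)=\int h(yx)\,dx .
  \end{equation}

  We claim that
  \begin{equation}\label{eq:markov}
    h(ayb)=\frac{h(ay)h(yb)}{h(y)}
    \quad\text{for almost every $(a,y,b)\in S^{3}$.}
  \end{equation}
  This follows from an argument familiar from the study of contractive
  projections on $L^{1}$ (compare \cite{dou}). Fix $a$ with
  $h(a)<\infty$. For rational $r$, let $g_{r}(y)=h(ay)-rh(y)$. By
  \eqref{eq:harm}, $g_{r}$ is integrable and $g_{r}(y)=\int
  g_{r}(yb)\,db$ for almost every $y$. Hence
  \begin{equation*}
    |g_{r}(y)|\le\int|g_{r}(yb)|\,db .
  \end{equation*}
  The two sides have the same finite integral in $y$. So for almost
  every $y$, equality holds for all rational $r$. For such $y$, each
  function $b\mapsto g_{r}(yb)$ is either almost everywhere
  nonnegative or almost everywhere nonpositive. Therefore
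  $h(ayb)/h(yb)$ is almost everywhere equal to a constant as a
  function of $b$. By \eqref{eq:harm}, the constant is $h(ay)/h(y)$.
  This proves \eqref{eq:markov}.

  For real $\theta$, put
  \begin{equation*}
    A_{\theta}(a,b)=\int h(axb)^{1+i\theta}\,dx .
  \end{equation*}
  By \eqref{eq:harm}, we have $\int A_{0}(a,y)\,da=h(y)=\int
  A_{0}(y,b)\,db$. The integral defining $A_{\theta}$ converges
  wherever $A_{0}$ is finite, hence almost everywhere, and
  $|A_{\theta}|\le A_{0}$. Thus the functions
  \begin{equation*}
    u_{\theta}(y)=\int|A_{\theta}(a,y)|\,da
    \quad\text{and}\quad
    v_{\theta}(y)=\int|A_{\theta}(y,b)|\,db
  \end{equation*}
  are defined and at most $h(y)$ whenever $h(y)<\infty$. Apply
  \eqref{eq:markov} to the triple $(ax_{1},y,x_{2}b)$, raise both
  sides to the power $1+i\theta$, and integrate in $x_{1}$, $y$ and
  $x_{2}$. We obtain
  \begin{equation*}
    A_{\theta}(a,b)=\int
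    \frac{A_{\theta}(a,y)A_{\theta}(y,b)}{h(y)^{1+i\theta}}\,dy
  \end{equation*}
  for almost every $(a,b)$. Taking absolute values and integrating in
  $a$ and $b$ gives
  \begin{equation*}
    \int u_{\theta}(y)\,dy\le
    \int u_{\theta}(y)\frac{v_{\theta}(y)}{h(y)}\,dy
    \le\int u_{\theta}(y)\,dy\le1 .
  \end{equation*}
  Hence $u_{\theta}(y)\bigl(h(y)-v_{\theta}(y)\bigr)=0$ for almost
  every $y$.

  Fix a $y$ with $h(y)<\infty$ for which this holds for all rational
  $\theta$. By dominated convergence, $u_{\theta}(y)\to h(y)>0$ as
  $\theta\to0$. So there is a $\delta>0$ such that
  $v_{\theta}(y)=h(y)$ for all rational $\theta$ with
  $|\theta|<\delta$. Consequently there is a $b$ such that
  \begin{equation*}
    |A_{\theta}(y,b)|=A_{0}(y,b)<\infty
  \end{equation*}
  for all these $\theta$. Since $h$ is strictly positive, equality in
  the triangle inequality means that each of the functions $x\mapsto
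  h(yxb)^{i\theta}$ is constant almost everywhere. There are only
  countably many such $\theta$, and they accumulate at $0$. It follows
  that $x\mapsto h(yxb)$ is almost everywhere equal to a constant
  $\kappa>0$. But then $\kappa\,\mu(S)=A_{0}(y,b)<\infty$, and $\mu$
  is finite.
\end{proof}

\begin{remark}
  After the reduction to the $\sigma$-finite case, the topology played
  no part. So on any semigroup equipped with a $\sigma$-algebra for
  which multiplication is jointly measurable, every nonzero
  $\sigma$-finite solution of $\mu*\mu=\mu$ is a probability measure.
\end{remark}

\section{Examples and Comments}

We close with two further consequences of Theorem~\ref{thm-main}, and
with some examples showing what its hypotheses are for.

\subsection{Two-Sided Invariance}

A measure is \emph{$l^{*}$-invariant} if it is $r^{*}$-invariant for
the opposite semigroup. Mukherjea and Tserpes \cite{mt73} proved a
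converse to Haar's theorem for measures with both invariance
properties on complete separable metric semigroups. They required
either that the measure be finite or that the multiplication be
jointly continuous. We can dispense with both requirements at once.

\begin{prop}
  Let $S$ be a semitopological semigroup which is separable and
  completely metrizable. If a nonzero Radon measure $\mu$ on $S$ is
  both $r^{*}$- and $l^{*}$-invariant, then its support is a
  unimodular locally compact group on which $\mu$ is a Haar measure.
\end{prop}
\begin{proof}
  Apply part~(a) of Theorem~\ref{thm-main} to $S$ and to its opposite.
  All left and right translations of the support $F$ are bijections,
  so $F$ is a group. By Montgomery's theorem \cite{mon}, a separable,
  completely metrizable group with separately continuous
  multiplication is a topological group. Hence part~(b) applies to
  $F$, and $E$ is a single point because a group has only one
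  idempotent. So $F$ is locally compact, and $\mu$ is both a left and
  a right Haar measure.
\end{proof}

\subsection{Relatively Invariant Measures}

Let $S$ be as in Theorem~\ref{thm-main}. Suppose that $\mu$ is a
nonzero Radon measure and that $\chi:S\to(0,\infty)$ is a continuous
homomorphism with $\mu(Kx^{-1})=\chi(x)\mu(K)$ for all compact $K$ and
all $x\in S$. Just as for \eqref{eq:inv2}, this identity extends to
all Borel sets. Hence
\begin{equation*}
  \int_{S}\one_{K}(sx)\chi(s)\,d\mu(s)
  =\chi(x)^{-1}\int_{S}(\one_{K}\chi)(sx)\,d\mu(s)
  =\int_{K}\chi\,d\mu .
\end{equation*}
Thus $\chi\cdot\mu$ is $r^{*}$-invariant, and the support of $\mu$ is
again a left group.

Quasi-invariance alone is not enough, even for discrete semigroups.
Consider the semigroup, under composition, of all injections of
$\mathbf{N}$ into itself whose ranges have infinite complement. (Up to
the order of multiplication, this is the Baer--Levi semigroup
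\cite[\S8.1]{cp}.) It has no idempotents, but for all $a$ and $b$ the
equation $s\circ a=b$ has a solution. Starting from one element and
repeatedly adjoining products and solutions, we get a countable
subsemigroup $S$ in which every right translation is surjective. A
probability measure on $S$ which charges every point is then
equivalent to its image under each right translation. Yet $S$ is not a
left group.

\subsection{Regularity}

Inner regularity cannot be omitted from Theorem~\ref{thm-main}
(compare \cite[\S5]{gk}). Let $\psi:\mathbf{R}\to\mathbf{Q}$ be a
nonzero additive map, and let $S=\set{x\in\mathbf{R}:\psi(x)>0}$ under
addition. The complement of $S$ contains no Borel set $A$ of positive
Lebesgue measure $\lambda(A)$. Otherwise $A+A$ would contain an
interval on which $\psi$ is bounded above, and $\psi$ would be
continuous. Therefore $\mu(B\cap S)=\lambda(B)$, for Borel sets
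$B\subset\mathbf{R}$, is a well-defined Borel measure on the separable
metric semigroup $S$. It is locally finite, has full support, and
satisfies \eqref{eq:inv2} for all Borel sets. However, $S$ has no
idempotent.

On the other hand, complete regularity was used only in the proof of
Lemma~\ref{lem-cts}, and I do not know whether it is needed.

\begin{question}
  Does part~(a) of Theorem~\ref{thm-main} hold for every Hausdorff
  semitopological semigroup?
\end{question}

\begin{thebibliography}{99}

\bibitem{arg} L.~N. Argabright, \emph{A note on invariant integrals on
  locally compact semigroups}, Proc. Amer. Math. Soc. \textbf{17}
  (1966), 377--382.

\bibitem{bcr} C.~Berg, J.~P.~R. Christensen, and P.~Ressel,
  \emph{Harmonic analysis on semigroups}, Graduate Texts in
  Mathematics, vol.~100, Springer-Verlag, New York, 1984.

\bibitem{bou} N.~Bourbaki, \emph{Integration. II. Chapters 7--9},
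  Springer-Verlag, Berlin, 2004.

\bibitem{cp} A.~H. Clifford and G.~B. Preston, \emph{The algebraic
  theory of semigroups. Vol.~II}, Mathematical Surveys, no.~7, Amer.
  Math. Soc., Providence, RI, 1967.

\bibitem{dou} R.~G. Douglas, \emph{Contractive projections on an
  $L_{1}$ space}, Pacific J. Math. \textbf{15} (1965), 443--462.

\bibitem{ell} R.~Ellis, \emph{Locally compact transformation groups},
  Duke Math. J. \textbf{24} (1957), 119--125.

\bibitem{gk} B.~R. Gelbaum and G.~K. Kalisch, \emph{Measure in
  semigroups}, Canad. J. Math. \textbf{4} (1952), 396--406.

\bibitem{gli} I.~Glicksberg, \emph{Weak compactness and separate
  continuity}, Pacific J. Math. \textbf{11} (1961), 205--214.

\bibitem{mic} J.~H. Michael, \emph{Right invariant integrals on
  locally compact semigroups}, J. Austral. Math. Soc. \textbf{4}
  (1964), 273--286.

\bibitem{mon} D.~Montgomery, \emph{Continuity in topological groups},
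  Bull. Amer. Math. Soc. \textbf{42} (1936), 879--882.

\bibitem{mos} P.~S. Mostert, \emph{Comments on the preceding paper of
  Michael's}, J. Austral. Math. Soc. \textbf{4} (1964), 287--288.

\bibitem{muk} A.~Mukherjea, \emph{On the equation $P(B)=\int
  P(Bx^{-1})P(dx)$ for infinite $P$}, J. London Math. Soc. (2)
  \textbf{6} (1973), 224--230.

\bibitem{mt71} A.~Mukherjea and N.~A. Tserpes, \emph{Idempotent
  measures on locally compact semigroups}, Proc. Amer. Math. Soc.
  \textbf{29} (1971), 143--150.

\bibitem{mt73} A.~Mukherjea and N.~A. Tserpes, \emph{Invariant
  measures and the converse of Haar's theorem on semitopological
  semigroups}, Pacific J. Math. \textbf{44} (1973), 251--262.

\bibitem{pym} J.~S. Pym, \emph{Idempotent measures on semigroups},
  Pacific J. Math. \textbf{12} (1962), 685--698.

\bibitem{tse90} N.~A. Tserpes, \emph{A note on quasi $r^{*}$-invariant
  measures on semigroups}, Internat. J. Math. Math. Sci. \textbf{13}
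  (1990), 727--730.

\bibitem{tse92} N.~A. Tserpes, \emph{A note on the support of right
  invariant measures}, Internat. J. Math. Math. Sci. \textbf{15}
  (1992), 405--408.

\bibitem{tm70} N.~A. Tserpes and A.~Mukherjea, \emph{On certain
  conjectures on invariant measures on semigroups}, Semigroup Forum
  \textbf{1} (1970), 260--266.

\bibitem{weil} A.~Weil, \emph{L'int\'egration dans les groupes
  topologiques et ses applications}, Hermann, Paris, 1940.

\bibitem{wil} D.~P. Williams, \emph{Haar systems on equivalent
  groupoids}, Proc. Amer. Math. Soc. Ser.~B \textbf{3} (2016), 1--8.

\end{thebibliography}

\end{document}
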